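\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\title{\textbf{A short proof of Bernard's bound\\ for small first zeros of $L$-functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\newcommand{\un}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcounter{remark}
\newenvironment{remark}{\par\medskip\noindent\refstepcounter{remark}\textbf{Remark \theremark.} }{\par\medskip}
\newenvironment{proof}{\par\noindent Proof: }{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
Bernard bounded the height of the lowest zero in a family of $L$-functions, for each symmetry type and each support allowed in the density theorem. We give a short elementary proof of his theorem, including the explicit equation which defines the bound when the support goes beyond $[-1,1]$.
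\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preview of results}

According to Katz and Sarnak, the low-lying zeros of a natural family of $L$-functions are distributed like the eigenvalues near $1$ of matrices in a classical compact group (see \cite{ILS}). Hughes and Rudnick (\cite{HR}, theorem 8.1) observed, for Dirichlet $L$-functions, that a density theorem of this kind forces some member of the family to have a small zero. Bernard (\cite{Be}, theorem 1) found the best bound given by their method for all five symmetry types. The purpose of this note is to reprove that theorem simply.

\paragraph*{The lowest zero of a natural family}
Let $\F=\bigcup_Q\F(Q)$ be a family of $L$-functions satisfying the Riemann hypothesis, and let $\tilde\gamma_{f,1}$ be the height of the first normalised zero of $L(f,\cdot)$. Suppose that the density theorem holds for Fourier supports inside $(-\nu,\nu)$, where $\nu=\nu_{\max}(\F)$, with density
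\[
W(x)=1+\delta\,\frac{\sin 2\pi x}{2\pi x}+\varepsilon\,\delta_0(x).
\]
Section \ref{ss:stat} spells out this hypothesis. Here $\delta_0$ is the Dirac mass, and $(\delta,\varepsilon)$ depends on the type $G$ of the density:
\[
\begin{array}{|c|c|c|c|c|c|}\hline
G&U&O&Sp&SO^+&SO^-\\ \hline
(\delta,\varepsilon)&(0,0)&(0,1/2)&(-1,0)&(1,0)&(-1,1)\\ \hline
\end{array}
\]
Let $U_k$ be the Chebyshev polynomials of the second kind. For $\delta=\pm1$, an integer $n\ge2$ and $n-1<2R<n$, Bernard's equation in $\lambda$ is
\begin{equation}\label{eq:bernard}
\frac{\delta}{\lambda}\,x_0-\sum_{k=0}^{n-1}y_k\left[\frac{\delta\alpha_R(k)}{2}-1+\varepsilon\beta_R(k)\right]+\frac{2\varepsilon}{\lambda}\sum_{k=0}^{n-1}x_k=0,
\end{equation}
with the following parameters.
\begin{itemize}
\item Put $b_k=n-1-R-k$ and $Z(\lambda)=-i\sum_{k=0}^{n-1}(i\delta)^kU_k(\lambda)e^{-i\lambda b_k}$. With $\theta=\arg Z(\lambda)$,
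\begin{equation}\label{eq:xy}
x_k=U_k(\lambda)\cos\left(\theta-k\delta\tfrac\pi2\right),\qquad y_k=U_k(\lambda)\sin\left(\theta-k\delta\tfrac\pi2\right).
\end{equation}
\item Let $p=(m,j)$ run over the $n$ pairs of integers with $m\in\{n-1,n\}$ and $1\le j\le\frac{m+1}2$. Put
\[
t_p=\cos\frac{j\pi}{m+1},\qquad d_p=b_0-\frac{m-1}{2},\qquad \omega_{p,k}=\frac\pi2\left(j+\delta\,\frac{m-1-2k}{2}\right).
\]
The $n\times n$ matrix $M$ has entries $M_{k,p}=U_k(t_p)\sin(t_pd_p-\omega_{p,k})$, for $0\le k\le n-1$.
\item Put $I_{p,l}=-2U_l(t_p)\sin(\omega_{p,l})\frac{\sin(t_pd_p)}{t_p}$, where the quotient means $d_p$ if $t_p=0$. Then
\[
\alpha_R(k)=\sum_pI_{p,0}\,(M^{-1})_{p,k},\qquad \beta_R(k)=\sum_p\sum_{l=0}^{m-1}I_{p,l}\,(M^{-1})_{p,k}.
\]
\end{itemize}
Lastly, let $V(x)=\frac{\tan2\pi x}{2\pi x}$ on $[0,\frac14)\cup(\frac14,x^*)$, where $x^*$ is the first positive solution of $\tan 2\pi x=2\pi x$. The function $V$ increases from $1$ to $+\infty$ and then from $-\infty$ to $1$, so it is a bijection onto $\R$.

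\begin{theorem}[Bernard]\label{th:main}
Under the assumptions above,
\[
\limsup_{Q\to+\infty}\ \min_{L(f,\cdot)\in\F(Q)}\tilde\gamma_{f,1}\le\frac1{2\nu}\times
\begin{cases}
1&\text{if }G=U,\\[1mm]
4V^{-1}\left(1+\frac2\nu\right)&\text{if }G=O,\\[1mm]
4V^{-1}\left(1+(\delta+2\varepsilon)\frac2\nu\right)&\text{if }G=Sp,\ SO^\pm\text{ and }\nu\le1,\\[1mm]
\frac\nu\pi\lim\limits_{R\to\nu/2^-}\lambda_R&\text{if }G=Sp,\ SO^\pm\text{ and }\nu>1.
\end{cases}
\]
In the last case $n-1<\nu\le n$, and $\lambda_R$ is the least $\lambda>0$ which satisfies $U_n(\lambda)U_{n-1}(\lambda)\ne0$ and \eqref{eq:bernard}. In every case the right-hand side equals
\begin{equation}\label{eq:inf}
\inf_g\left(\frac{\int_\R x^2g(x)^2W(x)\,dx}{\int_\R g(x)^2W(x)\,dx}\right)^{1/2},
\end{equation}
where $g\neq0$ runs over the real even Schwartz functions with $\operatorname{supp}\widehat g\subset(-\nu/2,\nu/2)$.
\end{theorem}

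\begin{remark}
The proof shows that these objects are well defined. The matrix $M$ is invertible for every $R\in(\frac{n-1}2,\frac n2)$, whereas \cite{Be} allows finitely many exceptions. Also $Z(\lambda)\neq0$ whenever $\lambda>0$ is not a root of $U_nU_{n-1}$, and $\lambda_R$ exists for all $R<\nu/2$ close enough to $\nu/2$.
\end{remark}

\begin{remark}
In \cite{Be} (sections 3.4 and 3.5), our $b_0$, $t_p$, $M$ and $(M^{-1})_{p,k}$ are written $a_{n-1}$, $\theta_m(j)$, $M_R$ and $\Delta_{k+1,p}$, the pairs with $m=n-1$ being numbered first. The angle $\theta_\lambda$ used there is the argument of a non-zero real multiple of $Z(\lambda)$. It therefore equals $\theta$ modulo $\pi$, which affects only the overall sign in \eqref{eq:bernard}.
\end{remark}

\paragraph*{Earlier proofs}
Bernard expands a minimiser in Fourier series and obtains a Volterra equation with shifts. He turns it into differential equations of orders $n$ and $n-1$, propagates their solutions across $[-R,R]$, and then imposes parity and continuity. A resonance in the symplectic case needs a separate discussion.

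Carneiro, Chirre and Milinovich (\cite{CCM}, theorems 9 and 14; see also \cite{Ra}) gave a second approach. Using de Branges spaces, they express the extremal constant as the first zero of a function built from a reproducing kernel. The kernel must then be computed. For $Sp$ and $SO^\pm$ they do so when $\nu\le2$, at a cost which grows with $\nu$. Density theorems with $\nu=3$ are now known for even and odd orthogonal families \cite{CLM}.

We keep several ingredients of this earlier work. Proposition \ref{pro:HR} is the argument of \cite{HR}. The operator $A$ below goes back to \cite{ILS} (appendix A), and it is inverted by means of differential equations in \cite{FM} and \cite{CCM}. In the language of \cite{CCM}, equation \eqref{eq:euler} says that $\widehat h$ is proportional to the even part of a reproducing kernel. From \cite{Be} we take the use of compactness and of strict monotonicity, the partition of $[-R,R]$, the functions $\psi_p$, and the splitting of the minimiser into two discontinuous parts.

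The simplification comes from three observations. First, the Euler--Lagrange equation for a test function $h$ says that $Ah$ is a cosine, so \eqref{eq:bernard} expresses the vanishing of one constant of integration. Second, a particular solution of the equation with shifts can be written down at once for every $n$, as a sum of truncated sinusoids. Third, all the non-degeneracy statements follow from the positivity of $A$. No result of the papers just cited is used in the proof.

\subsection{Notations}
\begin{itemize}
\item $\widehat g(x)=\int_\R g(u)e^{-2i\pi xu}du$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R)$.
\item $H_R$ is the space of real even functions in the Sobolev space $H^1(\R)$ which vanish outside $(-R,R)$. The even functions of $\mathcal C_c^\infty(-R,R)$ are dense in it, and it embeds compactly in $L^2$.
\item $U_{-1}=0$, $U_0=1$ and $U_{k+1}(t)+U_{k-1}(t)=2tU_k(t)$, so that $U_k(\cos a)=\frac{\sin(k+1)a}{\sin a}$.
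\item A \emph{sinusoid of frequency} $t\ge0$ is a linear combination of $\cos tu$ and $\sin tu$. Non-zero sinusoids of distinct frequencies are linearly independent on every open interval.
\end{itemize}

\subsection{Statistics for low-lying zeros}\label{ss:stat}
The finite set $\F(Q)$ consists of the members of $\F$ with analytic conductor $Q$. A non-trivial zero $\frac12+i\gamma$ has normalised height $\tilde\gamma=\gamma\frac{\log Q}{2\pi}$. If all members of $\F$ are self-dual with sign $-1$, one zero at $\frac12$ is discarded from each of them. The density theorem is the assumption that the remaining zeros, counted with multiplicity, satisfy
\begin{equation}\label{eq:density}
\lim_{Q\to+\infty}\frac1{|\F(Q)|}\sum_{L(f,\cdot)\in\F(Q)}\ \sum_{\tilde\gamma_f}\Phi(\tilde\gamma_f)=\int_\R\Phi(x)W(x)\,dx
\end{equation}
for all even Schwartz functions $\Phi$ with $\operatorname{supp}\widehat\Phi\subset(-\nu,\nu)$. Thus $W$ is the density $W^*[\F]$ of \cite{Be}, and $\tilde\gamma_{f,1}$ is the least non-negative $\tilde\gamma_f$.

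As in \cite{Be} (section 1.4), the heights are taken to be symmetric about $0$. We need this only for $\F(Q)$ as a whole, so it suffices that $\F(Q)$ be stable under duality. Without any symmetry, the theorem holds with $\min|\tilde\gamma_f|$ in place of $\tilde\gamma_{f,1}$.

\section{The smallest zero}

For a real, compactly supported $g\in L^2(\R)$, put
\[
Ag(u)=g(u)+\frac\delta2\int_{u-1}^{u+1}g+\varepsilon\int_\R g.
\]
The operator $A$ is symmetric, preserves parity and commutes with translations. Plancherel's formula gives
\begin{equation}\label{eq:pos}
\langle Ag,g\rangle=\int_\R|\widehat g(x)|^2W(x)\,dx>0\qquad(g\ne0).
\end{equation}
Define a non-increasing function $\Lambda\geq 0$ by
\[
\Lambda(R)^2=\inf_{h\in H_R\setminus\{0\}}B(h),\qquad B(h)=\frac{\langle Ah',h'\rangle}{\langle Ah,h\rangle}.
\]

\begin{proposition}\label{pro:HR}
The function $\Lambda$ is left-continuous, the infimum \eqref{eq:inf} equals $\Lambda(\nu/2)/2\pi$, and
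\[
\limsup_{Q\to+\infty}\ \min_{L(f,\cdot)\in\F(Q)}\tilde\gamma_{f,1}\le\frac{\Lambda(\nu/2)}{2\pi}.
\]
\end{proposition}
\begin{proof}
By density, $\Lambda(R)$ can be computed with even $h\in\mathcal C_c^\infty(-R,R)$. Each such $h$ lies in some $H_{R'}$ with $R'<R$, which gives left-continuity. By \eqref{eq:pos}, the quotient in \eqref{eq:inf} for $g=\widehat h$ is $B(h)/4\pi^2$, which gives the second claim.

Now let $\tau>\Lambda(\nu/2)/2\pi$. For some $g$ as in \eqref{eq:inf}, the function $\Phi(x)=(x^2-\tau^2)g(x)^2$ satisfies $\int\Phi W<0$, and \eqref{eq:density} applies to it. Since $\Phi\ge0$ outside $(-\tau,\tau)$, for every large $Q$ some member of $\F(Q)$ has a zero with $|\tilde\gamma_f|<\tau$.
\end{proof}

\paragraph*{Sketch of the proof}
What remains of theorem \ref{th:main} is the computation of $\Lambda(R)$.
\begin{itemize}
\item Subsection \ref{ss:var} shows that $\Lambda(R)$ is the least $\lambda>0$ for which $Ah$ is a multiple of $\cos\lambda u$ on $(-R,R)$, for some non-zero $h\in H_R$. The first three cases follow.
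\item Subsection \ref{ss:test} constructs, in the last case, a non-zero $h\in H_R$ with $Ah=c\cos\lambda u+E$.
\item Subsection \ref{ss:value} identifies the constant $E$ with the left-hand side of \eqref{eq:bernard}.
\end{itemize}

\subsection{Variational arguments}\label{ss:var}

Put $Dg(u)=g'(u)+\frac\delta2\big(g(u+1)-g(u-1)\big)$. For $h\in H_R$ we have $(Ah)'=Ah'=Dh$. Call $\lambda>0$ \emph{critical} (for $R$) if there are $h\in H_R\setminus\{0\}$ and $c\in\R$ such that
\begin{equation}\label{eq:euler}
Ah(u)=c\cos\lambda u\qquad(|u|<R).
\end{equation}

\begin{lemma}\label{lem:var}
$\Lambda(R)$ is the least critical number, and $\Lambda$ is strictly decreasing.
\end{lemma}
\begin{proof}
On $L^2(-R,R)$, the operator $A$ is the identity plus a compact symmetric operator. By \eqref{eq:pos} its spectrum is therefore bounded below by a positive constant. Hence $\langle Ah',h'\rangle^{1/2}$ is an equivalent Hilbert norm on $H_R$. By the compact embedding in $L^2$, the form $\langle Ah,h\rangle$ attains its maximum on the unit ball of this norm. So $B$ has a minimiser, and $\lambda=\Lambda(R)$ is positive.

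Every minimiser $h$ satisfies $\langle(Ah)',g'\rangle=\lambda^2\langle Ah,g\rangle$ for even $g\in\mathcal C_c^\infty(-R,R)$. For odd $g$ both sides vanish. Thus $(Ah)''=-\lambda^2Ah$ on $(-R,R)$, and \eqref{eq:euler} follows because $Ah$ is even. Conversely, if \eqref{eq:euler} holds for some $\lambda>0$, an integration by parts gives $B(h)=\lambda^2$, so $\lambda\ge\Lambda(R)$.

Suppose that $\Lambda(R)=\Lambda(R+2t)=\lambda$ with $t>0$. A minimiser $h$ in $H_R$ is then a minimiser in $H_{R+2t}$, so \eqref{eq:euler} holds for $|u|<R+2t$. The function
\[
g(u)=h(u+t)+h(u-t)-2\cos(\lambda t)\,h(u)
\]
vanishes for $|u|\ge R+t$, while $Ag$ vanishes for $|u|<R+t$. By \eqref{eq:pos}, $g=0$. As $\widehat g(x)=2(\cos2\pi tx-\cos\lambda t)\widehat h(x)$, we get $h=0$, a contradiction.
\end{proof}

For $\lambda>0$, let $N_\lambda$ be the space of those $h\in H_R$ for which $Dh$ is a multiple of $\sin\lambda u$ on $(-R,R)$.

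\begin{lemma}\label{lem:test}
If $h\in H_R$ and $Dh=0$ on $(-R,R)$, then $h=0$. In particular $\dim N_\lambda\le1$. If $h\in N_\lambda\setminus\{0\}$, then $Ah=c\cos\lambda u+E$ on $(-R,R)$ for some constants $c$ and $E$, and $\lambda$ is critical if and only if $E=0$.
\end{lemma}
\begin{proof}
If $Dh=0$ on $(-R,R)$, then $\langle Ah',h'\rangle=0$, so $h=0$ by \eqref{eq:pos}. The expression for $Ah$ comes from integrating $(Ah)'=Dh$. Every solution of \eqref{eq:euler} lies in $N_\lambda$, so it is a multiple of any given non-zero element of $N_\lambda$.
\end{proof}

\begin{corollary}\label{cor:easy}
Assume that $\delta=0$ or $R\le\frac12$, and put $\sigma=\delta+2\varepsilon$. Then $\Lambda(R)=\frac\pi{2R}$ if $G=U$, and $\Lambda(R)=\frac{2\pi}RV^{-1}\left(1+\frac\sigma R\right)$ otherwise.
\end{corollary}
\begin{proof}
Here $Ah=h+\frac\sigma2\int h$ on $(-R,R)$ for all $h\in H_R$. So $(\cos\lambda u-\cos\lambda R)\un_{|u|<R}$ belongs to $N_\lambda$, and its constant is
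\[
E=-\cos\lambda R+\sigma\left(\frac{\sin\lambda R}\lambda-R\cos\lambda R\right).
\]
If $G=U$, then $\sigma=0$ and $E=0$ means $\cos\lambda R=0$. Otherwise $\sigma=\pm1$, and $E=0$ means $\frac{\tan\lambda R}{\lambda R}=1+\frac\sigma R$. By lemmas \ref{lem:var} and \ref{lem:test}, $\Lambda(R)$ is the least positive solution.
\end{proof}

\subsection{Optimal test function}\label{ss:test}

From now on $\delta=\pm1$, $n\ge2$ and $n-1<2R<n$. We call \emph{nodes} the $2n$ distinct points $\pm b_k$, $0\le k\le n-1$. Since $-b_{n-1-k}=R-k$, they are
\[
R>b_0>R-1>b_1>\dots>R-(n-1)>b_{n-1}=-R.
\]
The functions below are piecewise smooth, with jumps only at the nodes. We differentiate them piece by piece and ignore their values at finitely many points. Put $J_kg=g(b_k^-)-g(b_k^+)$. If such a function $g$ is even, vanishes outside $[-R,R]$ and has $J_0g=\dots=J_{n-1}g=0$, then it is continuous and belongs to $H_R$.

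For $p=(m,j)$, put
\[
\psi_p\left(\tfrac{m-1}2-k+v\right)=\operatorname{sgn}(d_p)\,U_k(t_p)\sin(t_pv-\omega_{p,k})\qquad(0\le k\le m-1,\ |v|<|d_p|),
\]
and $\psi_p=0$ elsewhere. The $k$-th interval in this definition is $(b_k,R-k)$ if $m=n$, in which case $d_p<0$. It is $(R-1-k,b_k)$ if $m=n-1$, in which case $d_p>0$. In both cases $b_k$ corresponds to $v=d_p$.

Next let $\lambda>0$, let $\theta$ be any real number such that $e^{-i\theta}Z(\lambda)\in\R$, and define $x_k$, $y_k$ by \eqref{eq:xy}. Put
\[
s_k(u)=U_k(\lambda)\sin\left(\theta-k\delta\tfrac\pi2-\lambda(u-b_k)\right)
\]
and
\begin{equation}\label{eq:phi}
\varphi(u)=\sum_{k=0}^{n-1}\Big(s_k(u)\un_{u<b_k}-s_k(-u)\un_{u<-b_k}\Big).
\end{equation}

\begin{proposition}\label{pro:h}
The matrix $M$ is invertible. If $U_n(\lambda)U_{n-1}(\lambda)\ne0$, then $Z(\lambda)\neq0$, and
\[
h=\varphi-\psi,\qquad\text{where}\quad\psi=\sum_p\sum_{k=0}^{n-1}(M^{-1})_{p,k}\,y_k\,\psi_p,
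\]
is a non-zero element of $N_\lambda$.
\end{proposition}

The proof uses two lemmas, both based on one identity. For real $t$ and $a$, the functions $q_k(v)=U_k(t)\sin(a-k\delta\frac\pi2-tv)$ satisfy
\begin{equation}\label{eq:key}
q_k'+\frac\delta2\,(q_{k-1}-q_{k+1})=0\qquad(k\ge0).
\end{equation}
Indeed, the left-hand side is $\frac12\big(U_{k-1}(t)+U_{k+1}(t)-2tU_k(t)\big)\cos(a-k\delta\frac\pi2-tv)$.

\begin{lemma}\label{lem:psi}
The functions $\psi_p$ are even and linearly independent. They satisfy $D\psi_p=0$ on $(-R,R)$ and $J_k\psi_p=M_{k,p}$. The integral of $\psi_p$ over its $l$-th interval is $I_{p,l}$.
\end{lemma}
\begin{proof}
The reflection $u\mapsto-u$ sends $(k,v)$ to $(m-1-k,-v)$. Evenness thus follows from $\omega_{p,m-1-k}=j\pi-\omega_{p,k}$ and $U_{m-1-k}(t_p)=(-1)^{j+1}U_k(t_p)$.

On the $m$ intervals which carry $\psi_p$, the equation $D\psi_p=0$ is \eqref{eq:key} with $t=t_p$ and $a=\omega_{p,0}$. This includes the two end intervals, because $U_{-1}(t_p)=U_m(t_p)=0$. On the rest of $(-R,R)$ all three terms of $D\psi_p$ vanish. The jumps and integrals are read off from the definition; for $k=m=n-1$, both $J_k\psi_p$ and $M_{k,p}$ are zero.

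The two values of $m$ use disjoint intervals. For fixed $m$, the restrictions of the $\psi_p$ to the interval $k=0$ are sinusoids of distinct frequencies $t_p\ge0$. None of them is zero, since $\omega_{p,0}$ is an odd multiple of $\frac\pi2$ when $t_p=0$. This proves independence.
\end{proof}

\begin{lemma}\label{lem:phi}
The function $\varphi$ is even, vanishes outside $[-R,R]$ and has $J_k\varphi=y_k$. On $(-R,R)$, $D\varphi$ is a multiple of $\sin\lambda u$.
\end{lemma}
\begin{proof}
By the choice of $\theta$, the sinusoid
\[
S(u)=\sum_{k=0}^{n-1}s_k(u)=-\operatorname{Re}\big(e^{-i\theta}Z(\lambda)e^{i\lambda u}\big)
\]
is even. Put $F_k(u)=s_k(u)\un_{u<b_k}$ and $F=F_0+\dots+F_{n-1}$. Then $\varphi(u)=F(u)+F(-u)-S(u)$, so $\varphi$ is even. By \eqref{eq:phi}, it vanishes for $u>R$, and $J_k\varphi=s_k(b_k)=y_k$.

Multiply \eqref{eq:key} by $\un_{v<0}$, with $t=\lambda$, $a=\theta$ and $v=u-b_k$. This gives
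\[
F_k'(u)+\frac\delta2\big(F_{k-1}(u+1)-F_{k+1}(u-1)\big)=0.
\]
Summing over $0\le k\le n-1$, we find for $|u|<R$
\[
DF(u)=\frac\delta2\big(F_{n-1}(u+1)+F_n(u-1)-F_0(u-1)\big)=-\frac\delta2\,s_0(u-1),
\]
since $u+1>b_{n-1}$ and $b_n<u-1<b_0$. Hence $D\varphi(u)=DF(u)-DF(-u)-DS(u)$ is an odd sinusoid of frequency $\lambda$ on $(-R,R)$.
\end{proof}

\paragraph*{Proof of proposition \ref{pro:h}}
If $Mr=0$ with $r\in\R^n$, then $\sum_pr_p\psi_p$ has no jumps, so it lies in $H_R$. It is annihilated by $D$ on $(-R,R)$, so it vanishes by lemma \ref{lem:test}. Thus $r=0$, and $M$ is invertible.

By construction $J_k\psi=y_k=J_k\varphi$, and therefore $h\in N_\lambda$. On the two intervals adjacent to $b_0$, the function $\varphi$ is given by two sinusoids of frequency $\lambda$. They differ by $s_0\neq0$, so at least one of them is non-zero. The frequencies $t_p$ occurring in $\psi$ are roots of $U_nU_{n-1}$, so they differ from $\lambda$. Hence $h\ne0$.

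If $Z(\lambda)$ were zero, every $\theta$ would be allowed. The resulting functions $h_\theta=h_0\cos\theta+h_{\pi/2}\sin\theta$ would all be non-zero elements of $N_\lambda$, which contradicts $\dim N_\lambda\le1$.\hfill$\Box$

\subsection{Exact value of the minimum}\label{ss:value}

\begin{proposition}\label{pro:eq}
A number $\lambda>0$ with $U_n(\lambda)U_{n-1}(\lambda)\ne0$ is critical if and only if it satisfies \eqref{eq:bernard}.
\end{proposition}
\begin{proof}
Take $h=\varphi-\psi$ from proposition \ref{pro:h}, with $\theta=\arg Z(\lambda)$. By lemma \ref{lem:test}, it suffices to show that the constant term $E$ of $Ah$ is the left-hand side of \eqref{eq:bernard}. We compute it on the interval $(b_0,R)$, where $u+1>R$.

On this interval $(A\psi)'=D\psi=0$, so $A\psi$ equals its limit at $R$. We have $\psi(R^-)=-J_{n-1}\psi=-y_{n-1}$, and $(R-1,R)$ consists of the two intervals of index $0$. Lemma \ref{lem:psi} then gives
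\begin{equation}\label{eq:Apsi}
A\psi=\psi(R^-)+\frac\delta2\int_{R-1}^R\psi+\varepsilon\int_\R\psi=-y_{n-1}+\sum_{k=0}^{n-1}y_k\left[\frac{\delta\alpha_R(k)}2+\varepsilon\beta_R(k)\right].
\end{equation}

To treat $\varphi$, put $P_k(u)=\lambda^{-1}U_k(\lambda)\cos\left(\theta-k\delta\frac\pi2-\lambda(u-b_k)\right)$, so that $P_k'=s_k$ and $P_k(b_k)=x_k/\lambda$. Integrating \eqref{eq:phi} gives
\[
\int_w^{+\infty}\varphi=\sum_{k=0}^{n-1}\left[\left(\frac{x_k}\lambda-P_k(w)\right)\un_{w<b_k}+\left(\frac{x_k}\lambda-P_k(-w)\right)\un_{w<-b_k}\right].
\]
On any interval free of nodes, this is a sinusoid of frequency $\lambda$ plus a constant. Each node $\pm b_k$ to the right of $w$ contributes $x_k/\lambda$ to the constant. For $w<-R$ the integral does not depend on $w$, so $\int_\R\varphi=\frac2\lambda\sum_kx_k$. For $w=u-1$ with $u\in(b_0,R)$, the nodes to the right of $w$ are $b_0$, $-b_{n-2}$ and $-b_{n-1}$. The constant term of $A\varphi$ on $(b_0,R)$ is therefore
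\begin{equation}\label{eq:Aphi}
\frac\delta{2\lambda}(x_0+x_{n-2}+x_{n-1})+\frac{2\varepsilon}\lambda\sum_{k=0}^{n-1}x_k
=\frac\delta\lambda\,x_0+\sum_{k=0}^{n-2}y_k+\frac{2\varepsilon}\lambda\sum_{k=0}^{n-1}x_k.
\end{equation}
For the equality, sum over $0\le k\le n-2$ the relation $x_{k+1}-x_{k-1}=2\delta\lambda y_k$, which is the Chebyshev recurrence (with $x_{-1}=0$). Subtracting \eqref{eq:Apsi} from \eqref{eq:Aphi} gives the left-hand side of \eqref{eq:bernard}.
\end{proof}

\paragraph*{End of the proof of theorem \ref{th:main}}
By proposition \ref{pro:HR}, we have to show that the stated bound equals $\Lambda(\nu/2)/2\pi$. In the first three cases this is corollary \ref{cor:easy} with $R=\nu/2$.

In the last case, the strict monotonicity of $\Lambda$ shows that $\Lambda(R)$ is a root of $U_nU_{n-1}$ for only finitely many $R\in(\frac{n-1}2,\frac n2)$. For every other $R$ in this interval, lemma \ref{lem:var} and proposition \ref{pro:eq} show that $\lambda_R$ exists and equals $\Lambda(R)$. By left-continuity, $\lambda_R$ tends to $\Lambda(\nu/2)$ as $R\to\nu/2^-$.\hfill$\Box$

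\end{document}
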